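\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{taller}[lem]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\zero}{\hat{0}}

\begin{document}

\title{\Large\textbf{FARIDI'S QUESTION ON LATTICE COMPLEMENTS\\ FOR DG ALGEBRA RESOLUTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faridi asked whether a syzygy of a squarefree monomial ideal in homological degree $a+b$ can always be split into an $a$th and a $b$th syzygy whose multidegrees are complements in the lcm-lattice. We give a positive answer, for all $a$ and $b$ and over any field, when the minimal free resolution is a multigraded DG algebra. The question remains open for arbitrary ideals.

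Half of the argument needs no hypothesis. For every monomial ideal, products of $a$th and $b$th syzygies span the $(a+b)$th syzygies once the variables are set to $1$. Hence the total Betti numbers satisfy $\beta_{a+b}\leq\beta_a\beta_b$. This refines the subadditivity theorem for maximal shifts, and it extends Taylor's bound to all homological degrees.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The topology of a finite lattice controls the existence of complements. Crapo~\cite{Crapo} showed that if the M\"obius number of a lattice is nonzero then every element has a complement, and Baclawski~\cite{Bac} reached the same conclusion from nonzero homology. These results are relevant to commutative algebra because of the theorem of Gasharov, Peeva and Welker~\cite{GPW}: the multigraded Betti numbers $\beta_{i,m}$ of a monomial quotient $S/I$ are the homology ranks of the lower intervals in the lattice of least common multiples of the generators of $I$.

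Let $t_i$ be the largest degree of an $i$th syzygy of $S/I$. The subadditivity problem, studied by Avramov, Conca and Iyengar~\cite{ACI}, asks when $t_{a+b}\leq t_a+t_b$. Herzog and Srinivasan~\cite{HS} proved this for monomial ideals when $a=1$. Faridi~\cite{Faridi} proposed that the inequality should come from a complementation theorem which keeps track of homological degrees. Her question, in the form given in~\cite{FS}, is the following.

\begin{quote}
{\em Let $I$ be a squarefree monomial ideal in $n$ variables, and suppose that $\beta_{a+b,\,x_1\cdots x_n}\neq0$ with $a,b>0$. Are there complements $u$ and $v$ in the lcm-lattice with $\beta_{a,u}\neq0$ and $\beta_{b,v}\neq0$?}
\end{quote}

Here $u$ and $v$ are complements if $\lcm(u,v)=x_1\cdots x_n$ and $\gcd(u,v)\notin I$. Faridi~\cite{Faridi} treated facet ideals of simplicial forests. Faridi and Shahada~\cite{FS} treated further cases, among them $a+b=n-d+1$, where $d$ is the least degree of a generator.

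Subadditivity itself was then proved by other means. Katth\"an~\cite{Kat} obtained it for squarefree ideals whose minimal resolution is a DG algebra. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker~\cite{ABHMW} obtained it for all monomial ideals, using a shuffle product on chains in the lattice. They show that $u$ and $v$ can be found with the required lcm, and they bound the number of distinct multidegrees that occur. Their theorem does not give the condition on the gcd, and this condition is not automatic (Example~\ref{exa:FS}).

We obtain both conditions for the class of ideals considered by Katth\"an, together with a bound on the multiplicity.

\medskip
\noindent{\bf Theorem.} (Theorem~\ref{teo:main}.) {\em Let $I$ be a squarefree monomial ideal such that the minimal free resolution of $S/I$ is a multigraded DG algebra. Then for all $a,b\geq1$ and every $m$ in the lcm-lattice,
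\[
\beta_{a+b,m}\ \leq \sum_{\substack{\lcm(u,v)=m\\ \gcd(u,v)\notin I}}\beta_{a,u}\,\beta_{b,v}.
\]
In particular Faridi's question has a positive answer for $I$.}
\medskip

If the condition on the gcd is dropped, the inequality holds for every monomial ideal (Corollary~\ref{coro:submult}). Summing over $m$ then gives
\[
\beta_{a+b}\ \leq\ \beta_a\,\beta_b
\]
for the total Betti numbers. This is a version with multiplicities of the theorem of~\cite{ABHMW}, and its proof is independent of theirs.

The proof has two steps. The first is to tensor the first $a$ terms of the resolution with its first $b$ terms, labelling a tensor by the lcm of its factors. By the K\"unneth formula this complex is exact below degree $a+b$. It follows that every syzygy in degree $a+b$ is a combination of products, for any multiplication on the resolution. The second step is to choose a product that contributes to a given syzygy and whose factors have multidegrees as small as possible. If a generator of $I$ divides both multidegrees, the Leibniz rule extracts that generator from both factors. An associative product then vanishes, because a generator has square zero.

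This does not settle Faridi's question in general. Minimal resolutions of monomial ideals need not be DG algebras~\cite{Avr}, and we do not know how to dispense with associativity. It is used only to show that products of one particular shape vanish. We isolate this condition, and show that it holds for every ideal when the degree of $m$ is large (Corollary~\ref{coro:degree}).

\subsection*{Organisation of the paper}

Section~\ref{sec:prel} recalls the lcm-lattice (\ref{sub:lcm}), labelled complexes (\ref{sub:labelled}), the frame of the minimal resolution (\ref{sub:frame}) and multiplications on it (\ref{sub:mult}).

In Section~\ref{sec:products} we prove that products span (\ref{teo:span}), and deduce the inequalities that hold for all monomial ideals (\ref{coro:submult} and \ref{coro:taylor}).

In Section~\ref{sec:minimal} we introduce minimal pairs and compute the product of a minimal pair whose multidegrees share a generator (\ref{propo:minimal}).

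Section~\ref{sec:question} turns to Faridi's question. We prove a criterion for a positive answer (\ref{propo:criterion}), and derive from it the main theorem (\ref{teo:main}).

\section{Preliminaries}\label{sec:prel}

This section fixes notation and collects standard material. Throughout, $\K$ is a field, $S=\K[x_1,\dots,x_n]$, and $I$ is a nonzero proper monomial ideal. For a monomial $m$ we put
\[
\beta_{i,m}=\dim_\K\Tor_i^S(S/I,\K)_m,\qquad \beta_i=\sum_m\beta_{i,m}.
\]

\begin{blanko}{The lcm-lattice}\label{sub:lcm}\end{blanko}

\noindent The \emph{lcm-lattice} $L$ consists of the least common multiples of sets of minimal generators of $I$, ordered by divisibility. Its bottom element $\zero$ is the monomial $1$, its atoms are the minimal generators, and its join is the lcm. Every element other than $\zero$ belongs to $I$. For $u,v\in L$ we have $u\wedge v=\zero$ if and only if no atom divides both, that is, if and only if $\gcd(u,v)\notin I$. By the Taylor resolution, $\beta_{i,m}=0$ unless $m\in L$.

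We call $u,v\in L$ \emph{complements below $m$} if $u\vee v=m$ and $u\wedge v=\zero$. If both differ from $\zero$, then both also differ from $m$.

\begin{exa}\label{exa:FS}
The ideal $I=(xz,yz,xs,ys,xt,yt,zst)$ is taken from~\cite{FS}, where it is shown that $\beta_{4,xyzst}\neq0$. The open intervals below $xyz$ and below $xzst$ are disconnected, so both monomials are multidegrees of second syzygies~\cite{GPW}. Their lcm is $xyzst$, but their gcd is $xz\in I$. Thus two syzygies with the required lcm need not be complements.
\end{exa}

\begin{blanko}{Labelled complexes}\label{sub:labelled}\end{blanko}

\begin{defi}
A \emph{labelled complex} is a bounded complex $E$ of finite-dimensional $\K$-vector spaces in nonnegative degrees, with a chosen homogeneous basis and a \emph{label} $\ell(e)\in L$ for each basis element $e$, such that:
\begin{enumerate}
\item $E_0$ has a single basis element $1$, and it is the only basis element with label $\zero$;
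\item for each $z\in L$, the span $E^{\leq z}$ of the basis elements with label at most $z$ is a subcomplex.
\end{enumerate}
We put $E^{<z}=\sum_{y<z}E^{\leq y}$. A linear map $f\colon E\to E'$ is \emph{labelled} if $f(E^{\leq z})\subset E'^{\leq z}$ for all $z$. In that case also $f(E^{<z})\subset E'^{<z}$.
\end{defi}

We write $E_{\leq k}$ for the subcomplex of $E$ in homological degrees at most $k$. The tensor product of two labelled complexes is labelled by $\ell(e\otimes e')=\ell(e)\vee\ell(e')$. This labelling is the one used in Herzog's generalisation of the Taylor complex~\cite{Herzog}. Since a join is at most $z$ exactly when both of its terms are,
\begin{equation}\label{eq:tensor}
(E\otimes E')^{\leq z}=E^{\leq z}\otimes E'^{\leq z}.
\end{equation}

We shall need the comparison theorem in the following form.

\begin{lem}\label{lem:comparison}
Let $E$ and $E'$ be labelled complexes, and let $k\geq0$.
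\begin{enumerate}
\item Suppose that $H_i(E'^{\leq z})=0$ for all $z\neq\zero$ and $i<k$. Let $D\subset E_{\leq k}$ be a subcomplex that is spanned by basis elements and contains $1$. Then every labelled chain map $D\to E'$ extends to a labelled chain map $E_{\leq k}\to E'$.
\item Suppose that $H_i(E'^{\leq z})=0$ for all $z\neq\zero$ and $i\leq k$. If $f,g\colon E_{\leq k}\to E'$ are labelled chain maps with $f(1)=g(1)$, then $f-g=\partial h+h\partial$ for a labelled map $h$ of degree $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are defined on basis elements by induction on the degree. Let $e$ be a basis element of degree $i$ with $1\leq i\leq k$, so that $\ell(e)\neq\zero$.

For (1), call the given map $f$ and suppose that $e\notin D$. The element $f(\partial e)$ is already defined, and it is a cycle of degree $i-1<k$ in $E'^{\leq\ell(e)}$. Choose $f(e)\in E'^{\leq\ell(e)}$ with this boundary.

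For (2), put $h(1)=0$. The element $f(e)-g(e)-h(\partial e)$ is a cycle of degree $i$ in $E'^{\leq\ell(e)}$. Choose $h(e)\in E'^{\leq\ell(e)}$ with this boundary.
\end{proof}

\begin{blanko}{The frame}\label{sub:frame}\end{blanko}

\noindent Let $\mathbb F$ be the minimal multigraded free resolution of $S/I$, and fix a multihomogeneous basis. Setting all variables equal to $1$ gives a complex $F$ of vector spaces, called the \emph{frame} by Peeva and Velasco~\cite{PV}. We label each basis element by its multidegree. Thus $F_i$ has $\beta_{i,m}$ basis elements with label $m$. In particular $F_1$ has one basis element $e_p$ for each atom $p$, and we normalise it so that $\partial e_p=1$.

\begin{lem}\label{lem:frame}
Let $z\in L$ with $z\neq\zero$.
\begin{enumerate}
\item The complex $F^{\leq z}$ is exact.
\item We have $\partial(F^{\leq z})\subset F^{<z}$.
\item If $z$ is an atom, then $F_2^{\leq z}=0$.
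\end{enumerate}
\end{lem}

\begin{proof}
The map $e\mapsto(z/\ell(e))\,e$ identifies $F^{\leq z}$ with the component of $\mathbb F$ in multidegree $z$. This component resolves $(S/I)_z$, which is zero because $z\in I$. This proves (1). Statement (2) expresses the minimality of $\mathbb F$. If $z$ is an atom, then $F^{<z}$ is spanned by $1$. By (2), the differential of $F^{\leq z}$ therefore vanishes in degrees at least $2$, and (3) follows from (1).
\end{proof}

\begin{blanko}{Multiplications}\label{sub:mult}\end{blanko}

\begin{defi}
A \emph{multiplication} on $F$ is a labelled chain map $F\otimes F\to F$, written $e\otimes e'\mapsto e\cdot e'$, for which $1$ is a two-sided unit. It is not required to be associative or commutative.
\end{defi}

Explicitly, for basis elements $e\in F_i$ and $e'\in F$ we require
\[
e\cdot e'\in F^{\leq\ell(e)\vee\ell(e')},\qquad
\partial(e\cdot e')=\partial e\cdot e'+(-1)^i\,e\cdot\partial e'.
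\]
Multiplications always exist, as in Buchsbaum--Eisenbud~\cite{BE}: apply Lemma~\ref{lem:comparison}(1) to the subcomplex $F\otimes1+1\otimes F$ of $F\otimes F$. By Lemma~\ref{lem:frame}(3), every multiplication satisfies
\begin{equation}\label{eq:square}
e_p\cdot e_p=0\qquad\text{for every atom }p.
\end{equation}

As in~\cite{Kat}, a DG algebra structure on $\mathbb F$ is always understood to respect the multigrading.

\begin{lem}\label{lem:dga}
If $I$ is squarefree and $\mathbb F$ is a DG algebra, then $F$ has an associative multiplication.
\end{lem}

\begin{proof}
Setting the variables equal to $1$ gives an associative unital product on $F$ that satisfies the Leibniz rule. It remains to see that it is labelled. In $\mathbb F$, the product of two basis elements $e$ and $e'$ has multidegree $\ell(e)\ell(e')$. So it involves only basis elements whose multidegrees divide $\ell(e)\ell(e')$. These multidegrees are squarefree, and hence they divide $\lcm(\ell(e),\ell(e'))$.
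\end{proof}

\section{Products of syzygies}\label{sec:products}

In this section $I$ is an arbitrary monomial ideal. We allow any number of factors, since this costs nothing and is used in Corollary~\ref{coro:taylor}. Fix integers $a_1,\dots,a_r\geq1$ and put $k=a_1+\dots+a_r$.

\begin{lem}\label{lem:kunneth}
Let $C=F_{\leq a_1}\otimes\dots\otimes F_{\leq a_r}$. Then $H_i(C^{\leq z})=0$ for all $z\neq\zero$ and all $i<k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frame}(1), the complex $(F_{\leq a_j})^{\leq z}$ is the truncation of an exact complex at degree $a_j$. So its homology is concentrated in degree $a_j$. By \eqref{eq:tensor} and the K\"unneth formula, the homology of $C^{\leq z}$ is concentrated in degree $k$.
\end{proof}

\begin{teo}\label{teo:span}
Let $\mu\colon F^{\otimes r}\to F$ be a labelled chain map with $\mu(1\otimes\dots\otimes1)=1$. Then for every $m\in L$,
\[
F_k^{\leq m}=\mu\big(F_{a_1}^{\leq m}\otimes\dots\otimes F_{a_r}^{\leq m}\big)+F_k^{<m}.
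\]
Consequently $\mu$ maps $F_{a_1}\otimes\dots\otimes F_{a_r}$ onto $F_k$.
\end{teo}

\begin{proof}
The right-hand side is contained in the left-hand side because $\mu$ is labelled. For the converse we may assume $m\neq\zero$, since $F_k^{\leq\zero}=0$.

By Lemma~\ref{lem:kunneth} and Lemma~\ref{lem:comparison}(1), there is a labelled chain map $s\colon F_{\leq k}\to C$ with $s(1)=1\otimes\dots\otimes1$. Both $\mu s$ and the inclusion are labelled chain maps $F_{\leq k}\to F$ that fix $1$. By Lemma~\ref{lem:frame}(1) and Lemma~\ref{lem:comparison}(2), there is a labelled map $h$ such that
\[
e=\mu(s(e))+\partial h(e)+h(\partial e)\qquad\text{for all }e\in F_k^{\leq m}.
\]
We examine the three terms. The degree $k$ is the top degree of $C$, so
\[
s(e)\in C_k^{\leq m}=F_{a_1}^{\leq m}\otimes\dots\otimes F_{a_r}^{\leq m}.
\]
Next, $h(e)\in F^{\leq m}$, so $\partial h(e)\in F^{<m}$ by Lemma~\ref{lem:frame}(2). Finally, $\partial e\in F^{<m}$ by the same lemma, so $h(\partial e)\in F^{<m}$. This proves the equality. Surjectivity follows by induction on $m$ in $L$.
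\end{proof}

For an associative multiplication, the fact that $F$ is generated in degree one is due to Katth\"an~\cite{Kat}.

\begin{coro}\label{coro:submult}
For every monomial ideal, all $a,b\geq1$ and every $m\in L$,
\[
\beta_{a+b,m}\ \leq\sum_{u\vee v=m}\beta_{a,u}\,\beta_{b,v}.
\]
In particular $\beta_{a+b}\leq\beta_a\beta_b$.
\end{coro}

\begin{proof}
Choose a multiplication. The quotient $F_{a+b}^{\leq m}/F_{a+b}^{<m}$ has dimension $\beta_{a+b,m}$. By Theorem~\ref{teo:span} it is spanned by the products $e\cdot e'$ of basis elements $e\in F_a^{\leq m}$ and $e'\in F_b^{\leq m}$. Such a product lies in $F^{<m}$ unless $\ell(e)\vee\ell(e')=m$, and the sum counts the remaining pairs. The second inequality follows by summing over $m$.
\end{proof}

If $\beta_{a+b,m}\neq0$, then the sum has a nonzero term. This recovers the theorem of~\cite{ABHMW}, and with it the inequality $t_{a+b}\leq t_a+t_b$.

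\begin{coro}\label{coro:taylor}
Let $a,r\geq1$, and suppose that $r!$ is invertible in $\K$. Then
\[
\beta_{ra}\leq\binom{\beta_a}{r}\quad\text{if $a$ is odd},\qquad
\beta_{ra}\leq\binom{\beta_a+r-1}{r}\quad\text{if $a$ is even}.
\]
\end{coro}

\begin{proof}
By Lemma~\ref{lem:comparison}(1) there is a map $\mu$ as in Theorem~\ref{teo:span}. The symmetric group acts on $F^{\otimes r}$, with Koszul signs, by labelled chain maps that fix $1\otimes\dots\otimes1$. After averaging we may therefore assume that $\mu$ is invariant. On $F_a^{\otimes r}$, a transposition exchanges two factors and multiplies by $(-1)^a$. Hence the surjection $F_a^{\otimes r}\to F_{ra}$ factors through the $r$th exterior power of $F_a$ if $a$ is odd, and through its $r$th symmetric power if $a$ is even.
\end{proof}

\begin{rema}
For $a=1$, Corollary~\ref{coro:taylor} is Taylor's bound. For $I=(x_1,\dots,x_n)$, the ratio $\beta_a\beta_b/\beta_{a+b}$ tends to $\binom{a+b}{a}$ as $n$ grows. So for fixed $a$ and $b$, Corollary~\ref{coro:submult} can be improved by at most a constant factor. It has no analogue for arbitrary graded ideals, since by Bruns~\cite{Bruns} an ideal with three generators can have arbitrarily large higher Betti numbers.
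\end{rema}

\section{Minimal pairs}\label{sec:minimal}

We now fix a multiplication on $F$, integers $a,b\geq1$ and an element $m\in L$. The first lemma says that, modulo smaller labels, a basis element is divisible on either side by each atom below its label. It is the usual observation that multiplication by $e_p$ is a contracting homotopy.

\begin{lem}\label{lem:divide}
Let $e$ be a basis element of degree $i\geq1$, and let $p\leq\ell(e)$ be an atom. Then
\[
e\equiv e_p\cdot\partial e\equiv(-1)^{i+1}\,\partial e\cdot e_p\pmod{F^{<\ell(e)}}.
\]
\end{lem}

\begin{proof}
Since $\partial e_p=1$, the Leibniz rule gives
\[
e-e_p\cdot\partial e=\partial(e_p\cdot e),\qquad
e-(-1)^{i+1}\,\partial e\cdot e_p=(-1)^i\,\partial(e\cdot e_p).
\]
As $p\leq\ell(e)$, both $e_p\cdot e$ and $e\cdot e_p$ lie in $F^{\leq\ell(e)}$. Their boundaries lie in $F^{<\ell(e)}$ by Lemma~\ref{lem:frame}(2).
\end{proof}

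\begin{defi}
Let $\varphi\colon F_{a+b}^{\leq m}\to\K$ be a nonzero linear form that vanishes on $F_{a+b}^{<m}$. A \emph{$\varphi$-pair} is a pair of basis elements $e\in F_a^{\leq m}$ and $e'\in F_b^{\leq m}$ with $\varphi(e\cdot e')\neq0$. It is \emph{minimal} if $(\ell(e),\ell(e'))$ is minimal in $L\times L$ among the labels of $\varphi$-pairs.
\end{defi}

\begin{propo}\label{propo:minimal}
Minimal $\varphi$-pairs exist. If $(e,e')$ is one of them, then $\ell(e)\vee\ell(e')=m$, and for every atom $p\leq\ell(e)\wedge\ell(e')$ we have
\begin{equation}\label{eq:key}
\varphi(e\cdot e')=(-1)^{a+1}\,\varphi\big((\partial e\cdot e_p)\cdot(e_p\cdot\partial e')\big).
\end{equation}
\end{propo}

\begin{proof}
By Theorem~\ref{teo:span} there is a $\varphi$-pair, and since $L$ is finite there is a minimal one. If $\ell(e)\vee\ell(e')<m$, then $e\cdot e'\in F^{<m}$, contrary to $\varphi(e\cdot e')\neq0$.

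Let $p$ be an atom below both labels. By Lemma~\ref{lem:divide} there are $y\in F_a^{<\ell(e)}$ and $y'\in F_b^{<\ell(e')}$ such that
\[
(-1)^{a+1}\,\partial e\cdot e_p=e-y,\qquad e_p\cdot\partial e'=e'-y'.
\]
Multiplying these two equations gives
\[
(-1)^{a+1}(\partial e\cdot e_p)\cdot(e_p\cdot\partial e')=e\cdot e'-y\cdot e'-e\cdot y'+y\cdot y'.
\]
Each of the last three terms is a linear combination of products of two basis elements, of degrees $a$ and $b$, whose pair of labels is strictly smaller than $(\ell(e),\ell(e'))$. By minimality, $\varphi$ vanishes on all such products.
\end{proof}

\section{Faridi's question}\label{sec:question}

By Proposition~\ref{propo:minimal}, a minimal pair gives complements as soon as the right-hand side of \eqref{eq:key} is known to vanish. We give this condition a name.

\begin{defi}
A multiplication on $F$ is \emph{$(a,b)$-alternating at $m$} if
\[
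(f\cdot e_p)\cdot(e_p\cdot g)\in F^{<m}
\]
for all atoms $p\leq m$, all $f\in F_{a-1}^{\leq m}$ and all $g\in F_{b-1}^{\leq m}$.
\end{defi}

\begin{propo}\label{propo:criterion}
Let $I$ be a monomial ideal whose frame has a multiplication that is $(a,b)$-alternating at $m$. Then $F_{a+b}^{\leq m}/F_{a+b}^{<m}$ is spanned by the products $e\cdot e'$ of basis elements $e\in F_a$ and $e'\in F_b$ whose labels are complements below $m$. Hence
\begin{equation}\label{eq:complements}
\beta_{a+b,m}\ \leq\sum_{\substack{u\vee v=m\\ u\wedge v=\zero}}\beta_{a,u}\,\beta_{b,v}.
\end{equation}
\end{propo}

\begin{proof}
Suppose that these products do not span. Then there is a nonzero linear form $\varphi$ on $F_{a+b}^{\leq m}$ that vanishes on all of them and on $F_{a+b}^{<m}$. Let $(e,e')$ be a minimal $\varphi$-pair. Its labels have join $m$ by Proposition~\ref{propo:minimal}. They are not complements below $m$, because $\varphi(e\cdot e')\neq0$. So some atom $p$ lies below both labels.

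Apply the alternating condition with $f=\partial e$ and $g=\partial e'$. It shows that the right-hand side of \eqref{eq:key} is zero, while the left-hand side is not. This contradiction proves the first statement, and \eqref{eq:complements} follows by counting the products.
\end{proof}

\begin{teo}\label{teo:main}
Let $I$ be a squarefree monomial ideal such that the minimal free resolution of $S/I$ is a multigraded DG algebra. Then \eqref{eq:complements} holds for all $a,b\geq1$ and all $m\in L$. In particular, if $\beta_{a+b,m}\neq0$, then there are $u,v\in L\setminus\{\zero,m\}$ with
\[
\lcm(u,v)=m,\qquad\gcd(u,v)\notin I,\qquad\beta_{a,u}\neq0,\qquad\beta_{b,v}\neq0.
\]
\end{teo}

\begin{proof}
By Lemma~\ref{lem:dga}, the frame has an associative multiplication. By \eqref{eq:square},
\[
(f\cdot e_p)\cdot(e_p\cdot g)=f\cdot\big((e_p\cdot e_p)\cdot g\big)=0
\]
for all $f$, $g$ and $p$. So the multiplication is $(a,b)$-alternating at every $m$, and Proposition~\ref{propo:criterion} applies. If $\beta_{a+b,m}\neq0$, some term of the sum in \eqref{eq:complements} is nonzero. The corresponding $u$ and $v$ differ from $\zero$ because $a,b\geq1$, and therefore they also differ from $m$.
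\end{proof}

Taking $m=x_1\cdots x_n$ answers Faridi's question for these ideals. The criterion also applies to some ideals on which no associative multiplication is given. Here we use the conventions $\beta_{0,\zero}=1$ and $t_0=0$.

\begin{coro}\label{coro:degree}
Let $I$ be any monomial ideal, let $a,b\geq1$ and let $m\in L$. Suppose that $m$ is not of the form $u\vee v\vee p$ with $\beta_{a-1,u}\neq0$, $\beta_{b-1,v}\neq0$ and $p$ an atom. Then \eqref{eq:complements} holds. This is the case whenever
\[
\deg m>t_{a-1}+t_{b-1}+t_1.
\]
\end{coro}

\begin{proof}
Choose any multiplication. Let $f\in F_{a-1}^{\leq m}$ and $g\in F_{b-1}^{\leq m}$ be basis elements, and let $p\leq m$ be an atom. The product $(f\cdot e_p)\cdot(e_p\cdot g)$ lies in $F^{\leq z}$ for $z=\ell(f)\vee\ell(g)\vee p$, and $z<m$ by hypothesis. So the multiplication is $(a,b)$-alternating at $m$, and Proposition~\ref{propo:criterion} applies. For the last statement, note that $\deg(u\vee v\vee p)\leq t_{a-1}+t_{b-1}+t_1$.
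\end{proof}

\end{document}
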